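\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\def\R{\mathbb{R}}
\def\cc{c_{\mathrm{cp}}}
\def\eps{\varepsilon}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\Lin{\mathcal{L}}
\def\V{\mathcal{V}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ran}{Ran}

\title{Generic selection of domain walls in spintronic nanowires}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the axially symmetric \emph{Landau-Lifschitz-Gilbert-Slonczewski} equation on the line, with arbitrary damping and large initial data. For any energy bound and sufficiently weak driving, we prove that an open and dense set of data leads to a uniform state, a single precessing domain wall, or two walls that move apart. This confirms a conjecture of C\^ote and Ignat for constant fields that are small in terms of the energy, and extends it to spin-polarized currents. Genericity cannot be dropped: for every odd $N$ we construct a travelling bound state of $N$ walls, which for small damping is faster than a single wall. The main step is to show that the flow of interacting walls expands phase space volume, so that no bound state, however complicated its dynamics, can trap an open set of data.
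\end{abstract}

\section{Introduction}
A magnetic nanowire stores information in domain walls (DWs), the interfaces between regions of opposite magnetization, and these are moved by an applied field or a spin-polarized current. Many wall solutions are known. In this paper we determine, for weak driving, which of them emerge from a general initial state.

As in \cite{MR,SOR}, the magnetization $m(x,t)\in\mathbb S^2$, $x\in\R$, obeys the Landau-Lifschitz-Gilbert-Slonczewski equation
\begin{equation*}\tag{LLGS}
\partial_tm-\alpha\, m\times\partial_tm=-m\times\big(\partial_x^2m+(h+m_3)e_3\big)+\frac{\beta}{1+\cc m_3}\,m\times(m\times e_3).
\end{equation*}
Here $\alpha>0$ is the damping, $h$ the applied field, $\beta$ the strength of the spin transfer and $\cc\in(-1,1)$ the polarization ratio. The easy-axis anisotropy is scaled to one. For $\beta=0$ this is the Landau-Lifschitz-Gilbert (LLG) equation. The natural phase space $\mathcal H$ consists of the maps of finite energy
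\[
\E(m)=\frac12\int_\R|\partial_xm|^2+1-m_3^2\,dx .
\]
It has four components, labelled by the limits $m(\pm\infty)\in\{\pm e_3\}$, and each is complete for the $H^1$ distance.

Let $R_\varphi$ be the rotation about $e_3$ by the angle $\varphi$. A DW is a solution $R_{\Omega t}w(x-st)$ whose profile $w$ connects the two poles. It is \emph{homogeneous} if the azimuth of $w$ is constant, and \emph{inhomogeneous} otherwise. For $\beta\cc=0$ there is an explicit homogeneous DW with profile $W^0=(\sech x,0,-\tanh x)$ \cite{GRS,MR}. Siemer, Ovsyannikov and Rademacher \cite{SOR} continued it to inhomogeneous DWs for small $\cc$. They left open the stability of these walls and the question of dynamical selection, expecting the explicit wall to be selected when both $\pm e_3$ are stable. Selection at large fields is discussed in \cite{RS}.

\medskip
The rigorous results on this question in the bistable regime are local, and concern the LLG equation. Stability of one wall was shown in \cite{CL,GGRS,Jiz,CI}, and of two separating walls in \cite{CF}. Unstable stationary solutions were studied in \cite{Fer}. C\^ote and Ignat \cite[\S1.4]{CI} conjectured that, at least for small fields, generic magnetizations behave like a combination of distant walls, and they expected at most two walls to survive. To our knowledge this has remained open. Global results for bistable fronts rest on a comparison principle \cite{FM} or on a Lyapunov functional in moving frames \cite{Ris}, and neither is available here.

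\medskip
We measure the driving, and the speed that it gives a wall to leading order, by
\begin{equation}\label{eps}
\eps:=|h-\beta/\alpha|+|\beta\cc|,\qquad s_*:=\frac1{1+\alpha^2}\Big(\alpha h-\frac\beta2\int_{-1}^1\frac{dz}{1+\cc z}\Big).
\end{equation}
In brief, for every $\alpha>0$, every energy bound $E$, and small $\eps$ with $s_*$ comparable to $\eps$, we prove the following.
\begin{itemize}
\item An open and dense set of data with $\E<E$ converges to $\pm e_3$, to one wall, or to two separating walls (Theorem~\ref{main}). The selected wall is the continuation of $W^0$.
\item For every odd $N$ there is a DW made of $N$ walls bound together (Theorem~\ref{walls}). For $N\ge3$ it is inhomogeneous, even for the LLG equation.
\item Apart from $\pm e_3$ and the selected wall, all relative equilibria with $\E<E$ are unstable (Corollary~\ref{cor}).
\end{itemize}
The threshold for $\eps$ depends on $E$.

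The obstacle is that walls attract or repel according to their relative azimuth. Repulsion can balance the driving, so a cluster of walls may stay together forever, possibly with irregular internal motion. We do not classify these motions. We show instead that, on average, the flow expands volume in the $2N$ positions and azimuths of the walls at a rate at least of order $\eps^2\log(1/\eps)$. The available volume grows only polynomially in time, so no open set can remain bound. The leading interaction contributes nothing to this rate. Its sign is decided at the next order, by a competition between two terms in the ratio $2:1$.

Several tools are borrowed. These are the first-order variables of Bogomolny \cite{Bog}, the parallel frame \cite{CSU}, trial functions built from an Agmon distance \cite{HS}, the reduction to layer positions \cite{CP,CI}, and the trace formula, cone property and backward uniqueness from the theory of attractors \cite{Tem}. Proving instability by taking a trace of the second variation goes back to Lawson and Simons \cite{LS}.

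\medskip
This paper is organized as follows. In \S\ref{model} we describe configurations that are nearly static and compute the decisive trace. Section~\ref{results} states the main results, and \S\ref{proof} proves generic selection. We close with a discussion in \S\ref{disc}. The construction of the walls and their local stability are deferred to the Appendix.

\section{Model equations and first-order form}\label{model}
Fix $\alpha>0$, $\theta\in(0,1)$ and $E>0$. Our standing assumption is
\begin{equation}\label{ass}
|\cc|\le1-\theta,\qquad 0<\theta\eps\le s_* .
\end{equation}
The case $s_*\le-\theta\eps$ reduces to this one by $m\mapsto(m_1,-m_2,-m_3)$. For the LLG equation and small $\theta$, \eqref{ass} just says $h>0$. Let $E_*>E$ be an odd integer. The positive constants $c,C$ depend only on $\alpha,\theta,E_*$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the \emph{real} inner product of $L^2(\R)$.

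On the tangent plane at $m$, let $i$ act as $m\times$, and let $D$ be the covariant derivative. Put
\[
z=m_3,\quad n=e_3-zm,\quad \psi=\partial_xm,\quad \tau=D_x\psi+zn,\quad \gamma=\frac1{\alpha+i}.
\]
Then $-\tau$ is the gradient of $\E$, and $e_3\times m=-in$. From now on we use the frame that rotates about $e_3$ with frequency $\beta/\alpha$, which only shifts $\Omega$. In this frame (LLGS) reads
\begin{equation}\label{eq}
\partial_tm=\gamma\big(\tau+\eps H(z)n\big),\qquad \eps H(z)=h-\frac\beta\alpha+\frac{i\beta\cc z}{1+\cc z}.
\end{equation}
The function $H$ and its derivatives are bounded uniformly. Its mean $H_0=\frac12\int_{-1}^1H\,dz$ satisfies $s_1:=\Re(\gamma H_0)=s_*/\eps\ge\theta$. Our basic small quantity is
\[
\varrho:=\|\tau\|+\eps .
\]
As long as $\E\le E_*$, equation \eqref{eq} gives
\begin{equation}\label{energy}
\|\partial_tm\|\le C\varrho,\qquad \frac{d}{dt}\E=-\langle\tau,\partial_tm\rangle\le-c\varrho^2+C\eps^2 .
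\end{equation}

In ambient coordinates \eqref{eq} is the quasilinear parabolic system
\[
\partial_tm=\V(m):=\Re\gamma\,(\partial_x^2m+|\partial_xm|^2m)+\Im\gamma\,\partial_x(m\times\partial_xm)+\V_0(m),
\]
where $\V_0$ is a smooth vector field near $\mathbb S^2$ that vanishes at $\pm e_3$. The map $\V$ is smooth from an $H^1$-neighbourhood of $\{\E\le E_*\}$ to $H^{-1}$, with bounded first and second derivatives.

We use the standard Cauchy theory for this energy-subcritical system; see \cite{CI,MR}, and note that the spin torque is smooth and of order zero. Each datum in $\mathcal H$ has a unique solution, which exists as long as $\E$ stays bounded and depends continuously on the datum. It is smooth for $t>0$. If $\E\le E_*$ throughout, then $\|\partial_x^km(t)\|\le C_k$ for $k\ge1$ and $t\ge1$. Smooth families of data with all $x$-derivatives in $L^2$ give smooth families of solutions.

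\subsection{Nearly static configurations}
A unit tangent field $e$ along $m$ with $D_xe=0$ identifies tangent fields with complex functions. Then
\[
z'=\Re(\bar n\psi),\qquad n'=-z\psi,\qquad \psi'=\tau-zn,\qquad |n|^2=1-z^2 .
\]
For $g_\pm=\psi\pm n$ and $Q=g_+\bar g_-$ we obtain
\begin{equation}\label{gpm}
g_\pm'=\tau\mp zg_\pm,\qquad z'=\tfrac14(|g_+|^2-|g_-|^2),\qquad Q'=\tau\bar g_-+g_+\bar\tau .
\end{equation}
The energy density is $\frac14(|g_+|^2+|g_-|^2)$. The \emph{static walls} of orientation $\sigma=\pm1$ are the nonconstant solutions of $\psi=\sigma n$, that is, the translates and rotations of $W^0(-\sigma x)$. Away from the zeros of $z$ we also use $u=\psi-\sgn(z)n$ and $v=\psi+\sgn(z)n$, for which
\begin{equation}\label{uv}
u'=\tau+|z|u,\qquad v'=\tau-|z|v,\qquad |z|'=\tfrac14(|v|^2-|u|^2).
\end{equation}

Suppose that $z$ has finitely many zeros $x_1<\dots<x_N$, all simple. Set $x_0=-\infty$, $x_{N+1}=\infty$, $\sigma_j=\sgn z'(x_j)$ and $\Gamma_j=(x_j,x_{j+1})$. Let $I_j$ be the set of points closer to $x_j$ than to any other zero. Define
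\[
d_j=x_{j+1}-x_j,\qquad \lambda=\sum_{j=1}^{N-1}e^{-d_j},\qquad \phi_j(x)=\exp\Big(-\Big|\int_{x_j}^x|z|\,dy\Big|\Big),
\]
and $\phi_0=\phi_{N+1}=0$. Below, $o(1)$ denotes a quantity that tends to zero with $\varrho$, uniformly for $\E\le E_*$.

\begin{Lemma}\label{static}
If $\E(m)\le E_*$ and $\varrho$ is small, then $z$ has finitely many zeros, all simple, and the following hold.
\begin{enumerate}
\item[(i)] $|\E(m)-2N|+\lambda+\|Q\|_\infty\le C\varrho$.
\item[(ii)] $|v|=2\phi_j+O(\varrho)$ and $|u|=2\phi_{j+1}+O(\varrho)$ in $L^2\cap L^\infty(\Gamma_j)$, for $0\le j\le N$.
\item[(iii)] The integral of $\phi_j^2$ over either side of $x_j$ is $1+O(\varrho)$. For continuous $f$ we have $\int_\R f(z)\phi_j^2\,dx=\int_{-1}^1f+O(\varrho\|f\|_\infty)$.
\item[(iv)] In $H^1(I_j)$, $m$ is $o(1)$-close to the static wall of orientation $\sigma_j$ through $m(x_j)$. In $L^2\cap L^\infty(I_j)$ we have $\phi_j=\sech(\cdot-x_j)+o(1)$ and $n=\sigma_j\psi+o(1)=n(x_j)\phi_j+o(1)$.
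\end{enumerate}
\end{Lemma}

\begin{proof}
Integrating $Q'$ gives $|g_+||g_-|\le C\varrho$. At a zero of $z$ we have $|g_+-g_-|=2$. So one of $|g_\pm|$ is $O(\varrho)$, the other is $2+O(\varrho)$, and $|z'|=1+O(\varrho)$. Hence the zeros are simple, and there are finitely many because $|z|\to1$ at infinity. The large one of $u,v$ is $v$ at the left end of $\Gamma_j$ and $u$ at the right end.

Since $\int(1-|z|)\le2E_*$, we have
\begin{equation}\label{kernel}
e^{-|x-y|}\le\exp\Big(-\Big|\int_y^x|z|\Big|\Big)\le Ce^{-|x-y|}.
\end{equation}
Solve \eqref{uv} by variation of constants, for $v$ from the left end of $\Gamma_j$ and for $u$ from the right end. With Young's inequality this gives (ii). Evaluating (ii) for $v$ at $x_{j+1}$ gives $e^{-d_j}\le C\varrho$.

On $I_j$ the same formulas yield, in $L^2\cap L^\infty$,
\begin{equation}\label{cell}
g_{\sigma_j}=2\sigma_jn(x_j)\phi_j+O(\varrho),\qquad g_{-\sigma_j}=O(\varrho^{1/2}).
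\end{equation}
Thus both $\sigma_jz'$ and the energy density equal $\phi_j^2+O(\varrho)$ in $L^1(I_j)$. At the ends of $I_j$ we have $1-z^2=|n|^2\le C\varrho$, and $\int_{\R\setminus I_j}\phi_j^2\le C\varrho$. This proves (iii). It also shows that each $I_j$ carries energy $2+O(\varrho)$. So $N\le C$ and (i) follows; for $N=0$ use (ii).

Finally, $\partial_xm=\sigma_jn+O(\varrho^{1/2})$ on $I_j$. Gronwall's lemma gives (iv) on bounded intervals around $x_j$, and \eqref{kernel} and \eqref{cell} control the tails.
\end{proof}

\subsection{The linearization and its trace}
Along a solution, choose $e$ with $D_xe=0$ everywhere and $D_te=0$ at $x=0$. Then $D_te=iA_0e$ with $A_0$ real. The sphere has curvature one, so $|\partial_xA_0|\le|\psi||\partial_tm|$ and $\|A_0\|_\infty\le C\varrho$. A tangent variation $\chi$ changes $z$ by $\Re(\bar n\chi)$, $n$ by $-z\chi$, and $D_x\psi$ by $\chi''+\frac12|\psi|^2\chi-\frac12\psi^2\bar\chi$. The linearization of \eqref{eq} is therefore
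\begin{equation}\label{lin}
\partial_t\chi=\Lin\chi:=\gamma\big(\A\chi+\eps k(z)\chi+b\bar\chi\big)-iA_0\chi,
\end{equation}
where
\[
\A=\partial_x^2+\tfrac12(|\psi|^2+|n|^2)-z^2,\quad k=\tfrac12\tfrac{d}{dz}\big((1-z^2)H\big),\quad b=-\tfrac12g_+g_-+\tfrac\eps2H'(z)n^2 .
\]
In the setting of Lemma~\ref{static}, $\Lin-\gamma\A$ has norm $O(\varrho)$ on $L^2$. Let $\Pi$ be the orthogonal projection onto the complex span of $\phi_1,\dots,\phi_N$. From \eqref{uv} we get the exact identity
\begin{equation}\label{Aphi}
\A\phi_j=\tfrac12|u|^2\phi_j\quad(x>x_j),\qquad \A\phi_j=\tfrac12|v|^2\phi_j\quad(x<x_j).
\end{equation}
There is no singular term at $x_j$, because $z(x_j)=0$.

\begin{Lemma}\label{gap}
Let $\E\le E_*$ and let $\varrho$ be small. Then $\A\Pi$, $\Pi\A$ and, along a solution, $\partial_t\Pi$ have norm $O(\varrho)$ on $L^2$. Moreover $\langle\A\chi,\chi\rangle\le-c\|\chi\|_{H^1}^2$ whenever $\Pi\chi=0$.
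\end{Lemma}

\begin{proof}
Put $a_j=\phi_j(x_{j+1})$, so that $e^{-d_j}\le a_j\le Ce^{-d_j}\le C\varrho$. On $\Gamma_j$ we have $\phi_j\phi_{j+1}=a_j$. Hence Lemma~\ref{static}(ii) gives, with $a_0=a_N=0$,
\begin{equation}\label{plateau}
|u|\phi_j=2a_j+O(\varrho\phi_j),\qquad |v|\phi_{j+1}=2a_j+O(\varrho\phi_{j+1})\qquad\text{on }\Gamma_j .
\end{equation}
Outside $(x_{j-1},x_{j+1})$ we have $\phi_j\le C\varrho$. So \eqref{Aphi} gives $\|\A\phi_j\|\le C\varrho(\|u\|+\|v\|)\le C\varrho$. Next, $|\partial_t\phi_j|\le\phi_j|x-x_j|^{1/2}\|\partial_tm\|$. The Gram matrix of the $\phi_j$ is $2I+o(1)$, and the three operator bounds follow.

By Lemma~\ref{static}(iv), the potential of $\A$ on $I_j$ is $-1+2\sech^2(x-x_j)+o(1)$. The operator $-\partial_x^2+1-2\sech^2$ has spectrum $\{0\}\cup[1,\infty)$ and kernel spanned by $\sech$. Localize with a quadratic partition of unity whose members equal one near the $x_j$ and have derivatives $O(1/\min d_j)$. This gives $\langle\A\chi,\chi\rangle\le-(1-o(1))\|\chi\|^2$ if $\Pi\chi=0$. Since the potential is bounded, the $H^1$ estimate follows.
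\end{proof}

The next estimate is the source of all the instability in this paper.

\begin{Proposition}\label{trace}
Let $\E\le E_*$, let $\varrho$ be small and $N\ge2$. The trace of $\Pi\Lin\Pi$, as a real-linear map of $\Ran\Pi$, satisfies
\[
\tr_\R(\Pi\Lin\Pi)\ge c\,\lambda^2\log(1/\lambda)-C\varrho^2 .
\]
\end{Proposition}

\begin{proof}
Antilinear maps and skew maps have real trace zero, so $b$ and $A_0$ do not contribute. Put $G_{jl}=\int\phi_j\phi_l$, $B_{jl}=\int\phi_l\A\phi_j$ and $K_{jl}=\int k(z)\phi_j\phi_l$. Then
\[
\tr_\R(\Pi\Lin\Pi)=2\Re\gamma\,\tr(G^{-1}B)+2\eps\Re\big(\gamma\tr(G^{-1}K)\big).
\]
We have $G_{jj}=2+O(\varrho)$ and $B_{jl}=O(\varrho)$. For $j\ne l$, \eqref{kernel} gives $G_{jl}\le Ce^{-\frac34|x_j-x_l|}\le C\varrho^{\frac34|j-l|}$.

Since $\int_{-1}^1k=0$, Lemma~\ref{static}(iii) gives $K_{jj}=O(\varrho)$. The off-diagonal entries of $K$ and of $G^{-1}$ are $O(\varrho^{3/4})$. Hence $\eps\tr(G^{-1}K)=O(\varrho^2)$.

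Expanding $G^{-1}$ about its diagonal, we find
\begin{equation}\label{neumann}
\tr(G^{-1}B)=\sum_{j=1}^N\frac{B_{jj}}{G_{jj}}-2\sum_{j=1}^{N-1}\frac{G_{j,j+1}B_{j,j+1}}{G_{jj}G_{j+1,j+1}}+O(\varrho^{5/2}).
\end{equation}
Let $\mathcal D=\sum_{j=1}^{N-1}d_ja_j^2$. By \eqref{Aphi} each $B_{jj}$ is nonnegative, and by \eqref{plateau}
\[
\sum_jB_{jj}\ge\frac12\sum_{j=1}^{N-1}\int_{\Gamma_j}|u|^2\phi_j^2+|v|^2\phi_{j+1}^2\,dx\ge4\mathcal D-C\varrho^2 .
\]
So the first sum in \eqref{neumann} is at least $(2-o(1))\mathcal D-C\varrho^2$.

The product $\phi_j\phi_{j+1}$ equals $a_j$ on $\Gamma_j$, $a_j\phi_j^2$ to its left, and $a_j\phi_{j+1}^2$ to its right. With \eqref{Aphi} and Lemma~\ref{static}(ii),(iii) this gives
\begin{align*}
G_{j,j+1}&=a_j\big(d_j+2+o(1)\big),\\
B_{j,j+1}&=\frac{a_j}2\int_{\Gamma_j}|u|^2+a_j\,O(B_{jj}+B_{j+1,j+1})=(2+o(1))a_j .
\end{align*}
The term subtracted in \eqref{neumann} is therefore $(1+o(1))\mathcal D$. Altogether $\tr(G^{-1}B)\ge\frac12\mathcal D-C\varrho^2$. The shortest gap has $\lambda/N\le e^{-d_j}\le\lambda$, so $\mathcal D\ge c\lambda^2\log(1/\lambda)$.
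\end{proof}

\section{Domain Walls}\label{results}
\subsection{Elementary and composite walls}
We first list the coherent structures that compete for selection.

\begin{Theorem}\label{walls}
Let $N\ge1$ be odd. If \eqref{ass} holds and $\eps$ is small in terms of $\alpha,\theta,N$, then there is a DW from $e_3$ to $-e_3$ for which $m_3$ has exactly $N$ zeros. As $\eps\to0$, its energy tends to $2N$, $\Omega=O(\eps)$, and
\[
s=\frac{N(1+\alpha^2)}{1+N^2\alpha^2}\,s_*\,(1+o(1)).
\]
For $N\ge3$ it is inhomogeneous. For $N=1$ its profile $W$ satisfies $|\partial_x^l(W-W^0)|\le o(1)e^{-|x|/2}$ for each $l\ge0$.
\end{Theorem}

The proof is given in Appendix~\ref{appA}. We call $W$ the \emph{elementary} wall, and outside that appendix $s>0$ and $\Omega$ denote its speed and frequency. The walls with $N\ge3$ are \emph{composite}. For small $\eps$ they are faster than $W$ if $N\alpha^2<1$.

\subsection{Selection}
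\begin{Definition}
A solution \emph{resolves} if, for some constants $y,y_j,\varphi,\varphi_j$, its $H^1$ distance to one of the following tends to zero exponentially as $t\to\infty$:
\begin{enumerate}
\item[(0)] the uniform state $e_3$ or $-e_3$;
\item[(1)] one wall, $R_{\Omega t+\varphi}W(\pm(x-y)-st)$;
\item[(2)] two separating walls, $R_{\Omega t+\varphi_1}W(y_1-x-st)+R_{\Omega t+\varphi_2}W(x-y_2-st)-e_3$.
\end{enumerate}
\end{Definition}

\begin{Theorem}\label{main}
For all $\alpha>0$, $\theta\in(0,1)$ and $E>0$ there is $\eps_0>0$ such that the following holds under \eqref{ass} with $\eps\le\eps_0$. The data whose solutions of (LLGS) resolve form an open and dense subset of $\mathcal H_E:=\{m\in\mathcal H:\E(m)<E\}$.
\end{Theorem}

The limits at $x=\pm\infty$ are preserved. So generic data with opposite limits converge to a single elementary wall, however many walls they contain initially. Generic data with both limits $e_3$ relax to $e_3$. Those with both limits $-e_3$ either relax or reverse the wire through two walls.

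\begin{Corollary}\label{cor}
In the setting of Theorem~\ref{main}, every solution $R_{\Omega't}w(x-s't)$ with $w\in\mathcal H_E$ is orbitally unstable in $H^1$, unless $w=\pm e_3$ or $w$ is a translate and rotation of $W(\pm x)$. In particular, composite walls are unstable for small $\eps$.
\end{Corollary}

\begin{proof}
For large $t$, the states (0)--(2) keep a distance from the translates and rotations of $w$ that is bounded below by a positive constant depending only on $w$. By Theorem~\ref{main}, data arbitrarily close to $w$ converge to such states.
\end{proof}

\begin{Remark}
By Proposition~\ref{local} below, $W$ is asymptotically stable up to symmetries, and hence is the only DW near $W^0$. For $\beta\cc=0$ it is therefore the explicit wall. For $\beta\cc\neq0$ it is inhomogeneous by \cite[Theorem~5]{MR}, and for small $\cc$ it is the wall of \cite[Theorem~3]{SOR}.
\end{Remark}

\begin{Remark}
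The model of \cite{CI,CF} includes a Dzyaloshinskii-Moriya term with a coefficient $\gamma_0\in(-1,1)$. Rotating $m(x)$ about the wire axis by the angle $\gamma_0x$ removes this term and changes the anisotropy to $1-\gamma_0^2$, as noted in \cite{CI}. This rotation preserves cross products and the applied field. After rescaling, Theorem~\ref{main} thus applies to that model with constant $h\ne0$.
\end{Remark}

\section{Proof of generic selection}\label{proof}
\subsection{Reduction to interacting walls}
Every solution eventually enters the regime of \S\ref{model} and stays there.

\begin{Lemma}\label{trap}
Let $\delta>0$. If $\eps$ is small enough, every solution with datum in $\mathcal H_E$ is global, has $\E<E_*$, and satisfies $\varrho(t)\le\delta$ for all large $t$. Moreover, with $C$ independent of $\delta$,
\begin{equation}\label{mean}
\int_1^t\varrho^2\,dt'\le C\eps^2t+C .
\end{equation}
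\end{Lemma}

\begin{proof}
Let $\eta\in(0,1]$. Suppose that $\E\le E_*$ has distance at least $\eta$ from the even integers. Then $\varrho\ge c\eta$ by Lemma~\ref{static}(i). If $\eps/\eta$ is small, \eqref{energy} gives $\frac d{dt}\E\le-c\eta^2$. With $\eta=1$ we see that $\E$ cannot reach $E_*$, and \eqref{mean} follows from \eqref{energy}.

For small $\eta$, the energy can neither stay in these ranges nor cross them upwards. So it eventually remains within $\eta$ of one even integer, and then $\int_t^{t+1}\varrho^2\le C\eta$. Since $\varrho$ is uniformly Lipschitz for $t\ge1$, we get $\varrho\le C\eta^{1/3}$.
\end{proof}

Fix $N\le E_*$ and alternating signs $\sigma_j$. For $Z=(X_j,\Phi_j)_{j=1}^N$ with $X_1<\dots<X_N$, put
\[
M_Z(x)=\sum_{j=1}^NR_{\Phi_j}W\big(-\sigma_j(x-X_j)\big)+\text{const}\cdot e_3,
\]
with the constant chosen so that $M_Z(-\infty)=-\sigma_1e_3$. For $N=0$ put $M=\pm e_3$.

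The derivatives of $Z\mapsto M_Z$ are bounded in $L^2$. For large gaps and small $\eps$, the Gram matrix of $\partial_ZM_Z$ is close to $2I$. We may therefore apply the implicit function theorem on a uniform $L^2$-neighbourhood of these maps. It gives a unique nearby $Z=\Theta(m)$, with the $\Phi_j$ taken modulo $2\pi$, such that
\[
r:=m-M_Z\quad\text{satisfies}\quad\langle r,\partial_ZM_Z\rangle=0 .
\]
The map $\Theta$ has bounded first and second derivatives with respect to the $L^2$ norm.

If $\varrho$ is small, Lemma~\ref{static} shows that $m$ lies in this neighbourhood, with $\|r\|_{H^1}=o(1)$ and, in $L^2$,
\begin{equation}\label{modes}
\partial_{X_j}M_Z=-\sigma_jn(x_j)\phi_j+o(1),\qquad\partial_{\Phi_j}M_Z=-in(x_j)\phi_j+o(1).
\end{equation}
Differentiating the orthogonality condition, we obtain for tangent $\chi$
\begin{equation}\label{dTheta}
d\Theta(m)\chi=\tfrac12\langle\chi,\partial_ZM_Z\rangle+o(1)\|\chi\|=2^{-1/2}U\Pi\chi+o(1)\|\chi\|,
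\end{equation}
where $U:\Ran\Pi\to\R^{2N}$ is an isometry.

\begin{Lemma}\label{motion}
While $\varrho$ is small, $Z(t)=\Theta(m(t))$ satisfies $|\dot Z|\le C\varrho$ and
\[
\dot X_j=-\sigma_j\eps s_1+O(\lambda)+o(1)\varrho .
\]
\end{Lemma}

\begin{proof}
The first bound follows from \eqref{energy}. By \eqref{modes} and \eqref{dTheta},
\[
\dot X_j=-\frac{\sigma_j}2\Re\Big(\gamma\,\overline{n(x_j)}\int\big(\tau+\eps H(z)n\big)\phi_j\,dx\Big)+o(1)\varrho .
\]
Lemma~\ref{static}(iii),(iv) give $\int H(z)n\phi_j=2H_0n(x_j)+o(1)$. On $(x_{j-1},x_{j+1})$ we have $\tau\phi_j=(g_{-\sigma_j}\phi_j)'$ by \eqref{gpm}. The boundary terms, and the integral outside this interval, are $O(a_{j-1}+a_j)$. Thus $\int\tau\phi_j=O(\lambda)$.
\end{proof}

A bounded gap in which $m_3<0$ is therefore compressed by the driving. The only patterns without such a gap are $N\le1$, and $N=2$ with $\sigma_1=1$. These are covered by the following local result, proved in Appendix~\ref{appB}.

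\begin{Proposition}\label{local}
There is $\kappa_1>0$, and for each small $\eps$ a number $d_*$, with the following property. A solution with datum in $\mathcal H_E$ resolves if and only if $\|m(t_0)-M_Z\|<\kappa_1$ for some $t_0\ge1$ and some $Z$ with
\[
N\le1,\qquad\text{or}\qquad N=2,\quad\sigma_1=1,\quad X_2-X_1>d_* .
\]
In particular, the resolving data form an open set.
\end{Proposition}

\subsection{Cones and volumes}
Split a tangent field into its slow part $\chi_s=\Pi\chi$ and its fast part $\chi_f=\chi-\chi_s$. Define the cone $\mathcal C(m)=\{\chi:\|\chi_f\|<\|\chi_s\|\}$. It does not contain $0$.

\begin{Lemma}\label{cone}
There is $\delta_0>0$ with the following properties. Let $m$ be a solution with $\E\le E_*$ and $\varrho\le\delta_0$ on $[t_0,t_1]$, where $t_0\ge1$.
\begin{enumerate}
\item[(i)] Suppose $\partial_t\chi=\Lin\chi+F$ with $\|F\|_{H^{-1}}\le\delta_0\|\chi\|_{H^1}$. If $\chi$ lies in $\mathcal C$ at time $t_0$, it does so on $[t_0,t_1]$.
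\item[(ii)] Let $N\ge2$. Let $\chi^1,\dots,\chi^{2N}$ solve \eqref{lin}, and suppose all their nontrivial real combinations lie in $\mathcal C$ at time $t_0$. Then the volume $\Vol=\det(\langle\chi^k_s,\chi^l_s\rangle)^{1/2}$ satisfies
\[
\log\frac{\Vol(t_1)}{\Vol(t_0)}\ge c\int_{t_0}^{t_1}\lambda^2\log(1/\lambda)\,dt-C\int_{t_0}^{t_1}\varrho^2\,dt-C .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Differentiating $\Pi^2=\Pi$ shows that $\partial_t\Pi$ exchanges the range and the kernel of $\Pi$. Lemma~\ref{gap} then gives, for some $c_0>0$,
\begin{align*}
\Big|\frac d{dt}\|\chi_s\|^2\Big|&\le C\big(\varrho\|\chi\|+\|F\|_{H^{-1}}\big)\|\chi_s\|,\\
\frac d{dt}\|\chi_f\|^2&\le-2c_0\|\chi_f\|_{H^1}^2+C\big(\varrho\|\chi\|+\|F\|_{H^{-1}}\big)\|\chi_f\|_{H^1}.
\end{align*}
Note that $\|\chi\|_{H^1}\le\|\chi_f\|_{H^1}+C\|\chi_s\|$. For small $\delta_0$, the difference $Y=\|\chi_s\|^2-\|\chi_f\|^2$ therefore satisfies
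\[
\dot Y\ge c_0\|\chi_f\|_{H^1}^2-C\delta_0\|\chi_s\|^2\ge-c_0Y .
\]
This proves (i).

By (i), the span of the $\chi^k(t)$ is the graph of a real-linear map $\Psi(t):\Ran\Pi\to\ker\Pi$. For each solution in this span, the ratio $y=\|\chi_f\|^2/\|\chi_s\|^2<1$ obeys $\dot y\le-c_0y+C\varrho^2$ by the same two inequalities. Hence
\[
\|\Psi(t)\|^2\le e^{-c_0(t-t_0)}+C\int_{t_0}^te^{-c_0(t-t')}\varrho^2\,dt',\qquad\int_{t_0}^{t_1}\|\Psi\|^2\le C+C\int_{t_0}^{t_1}\varrho^2 .
\]
Moreover $\Pi\partial_t\chi_s=\Pi\Lin\chi_s+\Pi(\Lin+\partial_t\Pi)\Psi\chi_s$. By Lemma~\ref{gap},
\[
\frac d{dt}\log\Vol=\tr_\R(\Pi\Lin\Pi)+O(\varrho\|\Psi\|).
\]
Now integrate, and use Proposition~\ref{trace} and the Cauchy-Schwarz inequality.
\end{proof}

Growth of volume alone does not exclude an attractor, since the image of a set might overlap itself. The next lemma rules this out. For two solutions $m,\tilde m$ we write $\Delta=\tilde m-m$, and let $\chi=\Delta+\frac12|\Delta|^2m$ be the part of $\Delta$ tangent at $m$.

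\begin{Lemma}\label{inj}
There are $\kappa,\delta_1>0$ with the following property. Let $m,\tilde m$ be solutions with the same $N$ and $\sigma_j$, both with $\E\le E_*$ and $\varrho\le\delta_1$ for $t\ge T\ge1$. If $\|\Delta(T)\|<\kappa$ and $\chi(T)\in\mathcal C(m(T))$, then $\Theta(\tilde m(t))\ne\Theta(m(t))$ for all $t\ge T$.
\end{Lemma}

\begin{proof}
We choose $\kappa$ first and then $\delta_1\le\delta_0$. Here $o(1)$ refers to $\delta_1\to0$.

Suppose that $\|\Delta\|\le\kappa$. Interpolation with the bound on second derivatives gives $\|\Delta\|_{H^1}\le C\kappa^{1/2}$. Also $\|\Delta-\chi\|_{H^1}\le C\|\Delta\|_{H^1}^2$ and $\|\Delta-\chi\|\le C\kappa^{1/2}\|\Delta\|$. Now $D_t\chi$ is the tangent part of $\V(\tilde m)-\V(m)+\frac12|\Delta|^2\partial_tm$. Taylor's formula for $\V$ thus gives
\[
\partial_t\chi=\Lin\chi+F,\qquad\|F\|_{H^{-1}}\le C\|\Delta\|_{H^1}^2\le C\kappa^{1/2}\|\chi\|_{H^1}.
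\]
For small $\kappa$, Lemma~\ref{cone}(i) applies. Furthermore, with $Z=\Theta(m)$ and $\tilde Z=\Theta(\tilde m)$, \eqref{dTheta} and Taylor's formula for $\Theta$ give
\begin{equation}\label{diffZ}
\sqrt2\,|\tilde Z-Z|=\|\chi_s\|+\big(O(\kappa^{1/2})+o(1)\big)\|\chi\| .
\end{equation}

Assume that $\tilde Z=Z$ at some time $t_1\ge T$. Then $\|\Delta(t_1)\|\le\|r\|+\|\tilde r\|=o(1)$, which is less than $\kappa$. By \eqref{diffZ}, $\chi(t_1)\notin\mathcal C$.

Let $t_0$ be the last time in $[T,t_1]$ with $\|\Delta\|=\kappa$, or $t_0=T$ if there is none. In the first case, at time $t_0$,
\[
\kappa\le\|M_{\tilde Z}-M_Z\|+o(1)\le\sqrt2\,|\tilde Z-Z|+C\kappa^2+o(1)\le\|\chi_s\|+C\kappa^{3/2}+o(1).
\]
So $\|\chi_s\|\ge\frac9{10}\kappa\ge\frac9{10}\|\chi\|$. In both cases $\chi(t_0)\in\mathcal C$. Lemma~\ref{cone}(i) gives $\chi(t_1)\in\mathcal C$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
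Openness is part of Proposition~\ref{local}. Fix $\delta\le\delta_1$ so small that $\varrho\le\delta$ implies $\|r\|<\kappa_1$; it will be decreased finitely often, independently of $\eps$. Let $\eps$ be small as in Lemma~\ref{trap}. For integers $T\ge1$, let $\mathcal B_T\subset\mathcal H_E$ be the set of non-resolving data with $\varrho(t)\le\delta$ for all $t\ge T$. These sets are closed in $\mathcal H_E$, and by Lemma~\ref{trap} they contain all non-resolving data. By Baire's theorem it suffices to show that each $\mathcal B_T$ has empty interior.

\medskip
\emph{Step 1: bound walls interact.} Consider a solution with datum in $\mathcal B_T$. Its $N$ and $\sigma_j$ are constant for $t\ge T$. By Proposition~\ref{local}, $N\ge2$ and one of two cases occurs. Either $\sigma_j=-1$ for some $j<N$, or $N=2$, $\sigma_1=1$ and $X_2-X_1\le d_*$ for all $t\ge T$; in the second case put $j=1$. Lemma~\ref{motion} gives
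\[
\frac d{dt}(X_{j+1}-X_j)=2\sigma_j\eps s_1+O(\lambda)+o(1)\varrho .
\]
The gap is bounded below in the first case and bounded above in the second. By \eqref{mean}, the long-time mean of $\varrho$ is at most $C\eps$. Since $s_1\ge\theta$, for small $\delta$ we conclude that
\[
\liminf_{t\to\infty}\frac1t\int_T^t\lambda\,dt'\ge c\eps .
\]
The function $\lambda^2\log(1/\lambda)$ is increasing and convex for small $\lambda$. So Jensen's inequality, \eqref{mean} and Lemma~\ref{cone}(ii) show that any volume as in that lemma satisfies
\begin{equation}\label{growth}
\liminf_{t\to\infty}\frac1t\log\Vol(t)\ge c\eps^2\log(1/\eps)-C\eps^2 .
\end{equation}
We choose $\eps_0$ so that the right side is positive.

\medskip
\emph{Step 2: a transverse disc.} Suppose that $\mathcal B_T$ has an interior point. By density we may take it smooth, with all derivatives in $L^2$. Let $m$ be its solution.

We claim that the solution operator of \eqref{lin} from time $0$ to time $T$ has dense range in $L^2$. After reversal of time, the adjoint equation has the form $\partial_tw=\bar\gamma w''+S(t)w$, with $S(t)$ uniformly bounded on $L^2$. While $w\ne0$, the quotient $\Lambda=\|w'\|^2/\|w\|^2$ satisfies
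\[
\tfrac12\|w\|^2\dot\Lambda=-\Re\gamma\,\|w''+\Lambda w\|^2-\langle Sw,w''+\Lambda w\rangle\le C_T\|w\|^2 .
\]
Thus $\Lambda$ stays bounded and $w$ cannot vanish in finite time. So the adjoint is injective, which proves the claim.

We can therefore pick smooth compactly supported tangent fields $\chi^1,\dots,\chi^{2N}$ at time $0$ whose evolutions at time $T$ are as close as we like to a real basis of $\Ran\Pi$. For $y$ in a closed ball $B\subset\R^{2N}$ about $0$, let $m^y$ be the solution whose datum is $m(0)+\sum y_k\chi^k$, normalized to unit length. If $B$ is small, then:
\begin{itemize}
\item all these data lie in $\mathcal B_T$, with the same $N$ and $\sigma_j$;
\item the fields $\partial_{y_k}m^y$ satisfy the hypothesis of Lemma~\ref{cone}(ii) at time $T$;
\item any two of the $m^y$ satisfy the hypothesis of Lemma~\ref{inj}.
\end{itemize}
The last two points hold because $y\mapsto m^y(T)$ is $C^1$, the cone is open, and $\Pi$ depends continuously on $y$.

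\medskip
\emph{Step 3: counting volume.} For $t\ge T$ let $F_t(y)=\Theta(m^y(t))\in\R^{2N}$, with the angles lifted continuously in $(y,t)$. By Lemma~\ref{inj}, $F_t$ is injective. By Lemma~\ref{motion}, its image lies within distance $Ct$ of the compact set $F_T(B)$. Hence
\[
\limsup_{t\to\infty}\,t^{-2N}\int_B|\det DF_t(y)|\,dy<\infty .
\]
On the other hand, \eqref{dTheta} and the invariance of the cone give $|\det DF_t(y)|\ge c\Vol^y(t)$, where $\Vol^y$ is the volume of the fields $\partial_{y_k}m^y$. By \eqref{growth} this grows exponentially for every $y\in B$. This contradicts Fatou's lemma, and the proof is complete.\qed

\section{Discussion and Outlook}\label{disc}
For weak driving, generic magnetizations shed all walls but one or two, and the survivors belong to the family studied in \cite{GRS,SOR}. This holds for any damping and any polarization ratio. The exceptional set is not empty, since it contains the composite walls. Composite walls with $N\alpha^2<1$ also show that the selected wall need not be the fastest one.

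The proof does not describe the dynamics on the exceptional set. It would be interesting to know whether that set contains periodic or chaotic clusters.

Our method has three limitations. First, $\eps_0$ depends on the energy bound. A threshold independent of $E$ would require control of arbitrarily long dense chains of walls. Second, the result does not reach across the whole bistable range of fields, because the gain in \eqref{growth} is only logarithmic. Third, we have excluded time-dependent fields, and the balance $|s_*|\ll\eps$ between field and spin torque. These cases remain open.

\section{Appendix}
\subsection{Proof of Theorem~\ref{walls}}\label{appA}
We use a shooting argument in the complex parameter $\zeta$ defined by $s-i\Omega=\eps\zeta$. Here $o(1)$ refers to $\eps\to0$, and constants may depend on $N$.

A relative equilibrium has $\partial_tm=-s\psi-i\Omega n$. By \eqref{eq}, its profile solves the ODE
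\[
\tau=-\frac\eps2\big(\,\overline{p_+}\,g_++p_-g_-\big),\qquad p_-=(\alpha+i)\zeta-H(z),\quad p_+=(\alpha-i)\zeta+\overline{H(z)} .
\]
Then \eqref{gpm} gives
\begin{equation}\label{Qprime}
Q'=-\frac\eps2\big(p_-|g_-|^2+p_+|g_+|^2\big)+O(\eps|g_+||g_-|).
\end{equation}
On a static wall of orientation $\sigma$ we have $g_{-\sigma}=0$ and $|g_\sigma|^2dx=4|dz|$. Integrating the right side of \eqref{Qprime} along it gives $-4\eps P_\sigma$, where
\[
P_-=(\alpha+i)\zeta-H_0,\qquad P_+=(\alpha-i)\zeta+\overline{H_0}.
\]
Let $S_j$ be the sum of the first $j$ terms of the sequence $P_-,P_+,P_-,\dots$ Then
\[
S_N=(N\alpha+i)(\zeta-\zeta_N),\qquad\zeta_N:=\frac{\Re H_0+iN\Im H_0}{N\alpha+i},\qquad\Re\zeta_N=\frac{N(1+\alpha^2)s_1}{1+N^2\alpha^2}.
\]
At $\zeta=\zeta_N$ we have $P_-+P_+=2\nu$ with $\nu=(1+\alpha^2)s_1/(N\alpha+i)$. So $S_j=j\nu$ for even $j$, and $S_j=(j-N)\nu$ for odd $j$. We let $\zeta$ range over a small closed disc about $\zeta_N$ on which $|S_j|\ge c$ for $1\le j<N$.

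The ODE commutes with rotations, and $\pm e_3$ are hyperbolic equilibria with eigenvalues $\pm1+O(\eps)$. Up to rotation and translation, one orbit leaves $e_3$ and one orbit approaches $-e_3$. The first differs from $W^0$ by $o(1)e^{-|x|/2}$, with all derivatives, up to its first zero of $z$. The same holds for the second orbit after its last zero. We claim that the first orbit follows $N$ static walls in turn.

Fix a small $\eta>0$. Suppose that the orbit has followed $j<N$ walls, up to the point after the $j$-th zero where $|v|=\eta/2$, and that there
\begin{equation}\label{ind}
Q=-4\eps\big(S_j+O(\eta^2)+o(1)\big).
\end{equation}
For $j=1$ this holds by \eqref{Qprime}. At this point $|u|=|Q|/|v|$ is comparable to $\eps/\eta$. As long as $|u|,|v|\le\eta$, we have $|z|\ge1-\eta^2$, and \eqref{uv} gives
\[
|u|'\ge\tfrac34|u|-C\eps|v|,\qquad|v|'\le-\tfrac34|v|+C\eps|u| .
\]
Since $\eps|v|\le\eps\eta$ is much smaller than $|u|$, we get $|u|'\ge|u|/2$, while $|v|$ stays below $\eta$. So $|u|$ reaches $\eta$, and $\int(|u|^2+|v|^2)\le C\eta^2$ over this passage. By \eqref{Qprime}, $Q$ changes by $O(\eps\eta^2)$. At the exit, $|v|=|Q|/\eta=O(\eps/\eta)$. The orbit is thus $o(1)$-close to a static wall of the opposite orientation, and follows it transversally across the equator. If $j+1<N$, \eqref{Qprime} now gives \eqref{ind} for $j+1$. This proves the claim.

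Let $Q^u$ be the value of $Q$ on the first orbit at its $N$-th zero of $z$. Let $Q^s$ be the value on the second orbit at its last zero. Both are continuous in $\zeta$. They account for the two halves of the last wall, with opposite signs. Letting $\eps\to0$ and then $\eta\to0$, we obtain
\[
Q^u-Q^s=-4\eps\big((N\alpha+i)(\zeta-\zeta_N)+o(1)\big)
\]
uniformly on the disc. By Brouwer's theorem, $Q^u=Q^s$ for some $\zeta=\zeta_N+o(1)$.

On $\{z=0\}$, the state is determined up to rotation by $\omega=\psi/n$. The map $\omega\mapsto Q=(\omega+1)(\bar\omega-1)$ is injective near $\omega=-1$. So the two orbits coincide after a rotation, and form the required DW. The same estimates give its energy and, for $N=1$, the bound on $W-W^0$. Finally, $\Im Q=2\Im(n\bar\psi)$ vanishes on a homogeneous wall. For $N\ge3$ it does not vanish in the first gap, since $(1-N)\nu$ is not real.\qed

\subsection{Proof of Proposition~\ref{local}}\label{appB}
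A resolving solution clearly meets the condition at late times, and the condition is open in the datum. It remains to prove that it is sufficient.

Let $\omega\in\R^{2N}$ have the components $(-\sigma_js,\Omega)$. Put $d=X_2-X_1$ if $N=2$, and $d=\infty$ otherwise. Since $W$ is an exact solution with exponential tails,
\[
\|\V(M_Z)-\partial_ZM_Z\,\omega\|+\big\|1-|M_Z|^2\big\|_{H^1}\le Ce^{-d/4}.
\]
Let $Z=\Theta(m)$. For a small constant $\kappa_2$, we work on the maximal interval starting at $t_0$ on which
\begin{equation}\label{boot}
\|r\|\le\kappa_2,\qquad d\ge d_*/2+s(t-t_0).
\end{equation}
If $\kappa_1/\kappa_2$ is small and $d_*$ is large, then at $t_0$ we have $\|r\|\le\kappa_2/2$ and $d\ge d_*-1$. Interpolation with the bounds on higher derivatives gives $\|r\|_{H^1}\le C\|r\|^{1/2}$ and $\|r\|_{H^2}\le C\kappa_2^{1/3}$. Hence $\varrho\le C(\kappa_2^{1/3}+\eps+e^{-d/4})$ is small, and Lemma~\ref{gap} and \eqref{modes} apply.

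The remainder satisfies, in $H^{-1}$,
\begin{equation}\label{req}
\partial_tr+\partial_ZM_Z(\dot Z-\omega)=D\V(m)r+O\big(\|r\|_{H^1}^2+e^{-d/4}\big).
\end{equation}
Since $2r\cdot m=|r|^2+1-|M_Z|^2$, the tangent part $\chi$ of $r$ differs from $r$ by $O(\|r\|_{H^1}^2+e^{-d/4})$ in $H^1$. Orthogonality and \eqref{modes} give $\|\Pi\chi\|\le o(1)\|r\|$. By \eqref{lin} and Lemma~\ref{gap},
\[
\langle D\V(m)\chi,\chi\rangle=\langle\Lin\chi,\chi\rangle\le-c\|\chi\|_{H^1}^2 .
\]
Now test \eqref{req} with $r$, and then with $\partial_ZM_Z$, using the time derivative of the orthogonality condition in the second case. This yields
\[
\frac d{dt}\|r\|^2\le-c\|r\|_{H^1}^2+Ce^{-d/2},\qquad|\dot Z-\omega|\le C\big(\|r\|_{H^1}+e^{-d/4}\big).
\]
For small $\eps$, \eqref{boot} therefore implies
\[
\|r(t)\|^2\le e^{-c(t-t_0)}\|r(t_0)\|^2+Ce^{-d_*/4}e^{-s(t-t_0)/2},\qquad\int_{t_0}^t|\dot Z-\omega|\le C+\frac{C}{s}\,e^{-d_*/16}.
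\]
The gap component of $\omega$ is $2s$. So if $d_*$ is large in terms of $\eps$, both inequalities in \eqref{boot} remain strict, and they hold for all $t\ge t_0$. Then $\|r\|_{H^1}$ decays exponentially and $Z(t)-\omega t$ converges exponentially. The solution resolves.\qed
\end{document}
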